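\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{On integral extensions involving a hook Weyl module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a hook $\h=(a,1^b)$ and an arbitrary partition $\mu$ with $\ell$ parts, we compute the integral groups $\Ext^i(\Delta(\h),\Delta(\mu))$ of $GL_n$ in degree $1$ and in the highest possible degree $b+1-\ell$. If $\mu_2\le a$, we prove a K\"unneth formula valid in all degrees. Between two hooks we determine all integral extension groups, and also their Yoneda products over any commutative ring.
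\end{abstract}

\section{Introduction}
The subject of this paper is the homological algebra of the Weyl modules $\Delta(\lambda)$ of $GL_n$ over the integers. By universal coefficients, the groups $\Ext^i(\Delta(\lambda),\Delta(\mu))$ control homomorphisms and extensions of Weyl modules in all characteristics simultaneously. They are known for few families of partitions.

Let $\h=(a,1^b)$ and $\h(k)=(a+k,1^{b-k})$. Following work of Akin \cite{Ak} and Maliakas \cite{Ma}, Maliakas and Stergiopoulou \cite{MS1} computed $\Ext^i(\Delta(\h),\Delta(\h(k)))$ in the extreme degrees $i=1$ and $i=k$, and Stergiopoulou \cite{St} treated $i=2$. For a column and a row, all degrees are covered by Touz\'e's work with bar complexes \cite{To}. Raicu and VandeBogert \cite{RV2} proved that the groups depend only on $a+b$, $k$ and $i$. Using \cite{RV1}, they found the dimensions over every field and related them to Parker's results for $SL_2$ \cite{Pa}. For arbitrary $\mu$, Kulkarni \cite{Ku} computed $\Ext^1(\Delta(\h),\Delta(\mu))$ when $a=1$, and the modular homomorphisms $\Delta(\h)\to\Delta(\mu)$ were classified in \cite{Lo} (odd characteristic) and \cite{MS2}.

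We extend the theorems of \cite{MS1} in two directions. First, we determine the integral groups $\Ext^i(\Delta(\h),\Delta(\h(k)))$ for all $i$ (Theorem \ref{groups}). We also show that their Yoneda products, over any commutative ring, are the products in the homology of an explicit commutative differential graded algebra (Theorem \ref{products}). Second, we replace $\h(k)$ by an arbitrary partition $\mu$. We determine $\Ext^1$ and the highest possible $\Ext$ group with no restriction on $\mu$ (Theorems \ref{one} and \ref{top}). For $\mu_2\le a$ we split off the first row of $\mu$ in all degrees (Theorem \ref{kun}), and this gives every group for $\mu=(c,d,1^m)$ with $d\le a$. We do not determine the intermediate degrees for general $\mu$. For $a=1$ that problem contains the computation of the stable cohomology of all Schur functors of the cotangent bundle of projective space \cite{RV2}, of which we obtain the lowest possible group (Corollary \ref{mod}).

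Our method is to regard the resolution of \cite{Ma} as a simplicial object and to let a simplicial ring of integer-valued polynomials act on it through weights. Integer-valued polynomials occur in a related setting in \cite{FRRY}, where they serve as a ring of coefficients.

\section{Recollections}
\subsection{Notation}
Let $F=\Z^n$ and let $S(n,r)$ be the integral Schur algebra. We write $D_j$, $\wedge^j$, $S^j$ for divided, exterior and symmetric powers, and $D(\alpha)$ for the tensor product of the $D_{\alpha_i}$. These and the $\Delta(\mu)$ are polynomial functors, which we identify with their values on $F$ when no argument is shown. We put $\Z_m=\Z/m\Z$, so that $\Z_0=\Z$.

The groups $\Ext^i(\Delta(\lambda),\Delta(\mu))$ do not depend on $n$, provided that both partitions have at most $n$ parts (\cite{Ku}, Proposition 1.1). We therefore assume $n\ge r$. The groups vanish unless $\lambda\le\mu$ in the dominance order. If $\lambda\ne\mu$ they are finite, and zero for $i=0$. With primes denoting conjugate partitions,
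\begin{equation}\label{conj}
\Ext^i(\Delta(\lambda),\Delta(\mu))\simeq\Ext^i(\Delta(\mu'),\Delta(\lambda')).
\end{equation}
See \cite{AB} and \cite{Ku}, Section 1, for these facts. By \eqref{conj}, our results also apply when the hook is the second argument.

\textit{Notation}: Throughout, $\h=(a,1^b)$ with $a\ge1$, and $r=a+b$. We let $\mu$ be a partition of $r$ with $\ell$ parts and $\mu_1=a+k$. We assume $k\ge0$, since otherwise all the groups vanish. We put $\bar\mu=(\mu_2,\dots,\mu_\ell)$, a partition of $b-k$.

For integers $x\ge1$ and $y\ge0$ let
\[ g(x,y)=\gcd\left(\tbinom x1,\dots,\tbinom xy\right),\qquad g(x,0)=0. \]
An integer $N$ divides $g(x,y)$ if and only if $(1+s)^x\equiv1$ modulo $(N,s^{y+1})$. Passing to $(1-s)^{-x}$, we see that $g(x,y)$ is also the gcd of the $\binom{x+t-1}{t}$, $1\le t\le y$.

\subsection{Removing the first row}
By \cite{ABW}, Theorem II.3.16, $\Delta(\mu)$ is the quotient of $D(\mu)$ by relations between consecutive rows, and the semi-standard tableaux form a basis. For a free abelian group $V$, let $W_c(V)$ be the summand of $\Delta(\mu)(\Z v_0\oplus V)$ of weight $c$ in $v_0$. For $0\le j\le\mu_1$ there is a natural map
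\[ \kappa_j:D_j(V)\otimes\Delta(\bar\mu)(V)\to W_{\mu_1-j}(V),\qquad \gamma\otimes T\mapsto v_0^{(\mu_1-j)}\gamma\,|\,T, \]
where the bar separates the first row from the others.

\begin{lm}\label{pieri}
The map $\kappa_j$ is surjective, and it is bijective if $\mu_1-j\ge\mu_2$. Its kernel has a filtration, natural in $V$, with factors $\Delta(\nu)(V)$ such that $\nu\supseteq\bar\mu$, $|\nu|=|\bar\mu|+j$ and $\nu_1>\mu_1$.
\end{lm}
\begin{proof}
Take $v_0$ as the least basis vector. Every semi-standard tableau in $W_{\mu_1-j}(V)$ is the image of a basis element $\gamma\otimes T$. If $\mu_1-j\ge\mu_2$, all these images are semi-standard. This proves the first statement.

The functor $D_j\otimes\Delta(\bar\mu)$ has a filtration with one factor $\Delta(\nu)$ for each partition $\nu$ of $|\bar\mu|+j$ with $\nu_1\ge\mu_2\ge\nu_2\ge\mu_3\ge\cdots$ (Pieri's rule, see \cite{Bo}). By the vanishing recalled in 2.1, we may arrange that the factors with $\nu_1>\mu_1$ form a subfunctor. It is killed by $\kappa_j$, because no weight of $\Delta(\mu)$ has an entry greater than $\mu_1$. By the branching rule, the quotient has the same rank as $W_{\mu_1-j}$. Hence this subfunctor is the kernel.
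\end{proof}

\subsection{Resolutions of hooks in simplicial form}
By \cite{Ma}, Theorem 1 (see also \cite{MS1}, Section 2.3), $\Delta(\h)$ has a projective resolution $P_*(a,b)$ with
\[ P_{b-m}(a,b)=\bigoplus D(\alpha_0,\dots,\alpha_m). \]
The sum is over sequences of positive integers with sum $r$ and $\alpha_0\ge a$, and the differential is the alternating sum of the comultiplications. For a module $M$, the group $\Hom(D(\alpha),M)$ is the $\alpha$ weight space of $M$. The comultiplication of the factor in position $j$ induces the map that identifies the basis vectors in positions $j$ and $j+1$.

For a simplicial abelian group $X$, let $NX$ be its chain complex modulo degenerate elements, and let $\pi_mX=H_m(NX)$. The shuffle map $NX\otimes NY\to N(X\otimes Y)$ is associative and graded commutative. By the Eilenberg--Zilber theorem it is a homotopy equivalence (\cite{ML}, Chapter VIII).

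Let $U_m$ be the group of functions $\{0,\dots,m\}\to\Z$. These groups form a simplicial group $U$ under pullback. We use two bases of $U_m$: the characteristic functions $u_0,\dots,u_m$ of the points, and $v_i=u_i+\dots+u_m$. All simplicial operators fix $v_0$, so $K=U/\Z v_0$ is a simplicial group.

Let $M$ be one of the functors $\Delta(\mu)$ and $S^r(F\otimes-)$. Let $M(U_m)^c$ be the sum of the weight spaces, for the basis $v_0,\dots,v_m$, of weight at least $c$ in $v_0$. A linear substitution that fixes $v_0$ cannot lower the exponent of $v_0$ in a monomial. Hence any basis containing $v_0$ defines the same subgroup, and $M(U)^c$ is a simplicial subgroup of $M(U)$. We put $Z^c=\Delta(\mu)(U)^c$. Then $Z^c/Z^{c+1}=W_c(K)$ and $Z^{\mu_1+1}=0$. By Lemma \ref{pieri},
\begin{equation}\label{high}
Z^{\mu_1}=\Delta(\bar\mu)(K).
\end{equation}

\begin{lm}\label{simp}
We have $\Ext^i(\Delta(\h),\Delta(\mu))=\pi_{b-i}Z^a$. For every partition $\nu$ we have $\Ext^i(\wedge^{|\nu|},\Delta(\nu))=\pi_{|\nu|-i}\Delta(\nu)(K)$.
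\end{lm}
\begin{proof}
The degeneracy $s_j:U_{m-1}\to U_m$ maps the basis $(v_i)$ onto the $v_i$ with $i\ne j+1$. So $N_mZ^a$ is the sum of the weight spaces with $\alpha_0\ge a$ and $\alpha_1,\dots,\alpha_m>0$. For $j<m$ the face $d_j$ identifies $v_j$ and $v_{j+1}$. The face $d_m$ kills $v_m$, and hence kills these weight spaces. Thus $NZ^a$ is the complex $\Hom(P_{b-*}(a,b),\Delta(\mu))$.

The group $K_m$ has basis $v_1,\dots,v_m$, and $d_0$ kills $v_1$. So for $\nu\neq\emptyset$ the same argument identifies $N\Delta(\nu)(K)$ with $\Hom(P_{|\nu|-*}(1,|\nu|-1),\Delta(\nu))$, up to the sign of the differential. The case $\nu=\emptyset$ is trivial.
\end{proof}

\section{$\Ext^i(\Delta(\h),\Delta(\mu))$ for $\mu_2\le a$}
\subsection{An action of integer-valued polynomials}
In this subsection $\mu_2$ is unrestricted. Let $\cA_m$ be the ring of integer-valued polynomial functions, with rational coefficients, on
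\[ X_m=\{(x_0,\dots,x_m)\in\Z^{m+1}:x_0+\dots+x_m=r\}. \]
Let $\cA_m^k$ consist of those of degree at most $k$. It has the basis
\[ \tbinom xJ=\tbinom{x_1}{j_1}\cdots\tbinom{x_m}{j_m},\qquad |J|=j_1+\dots+j_m\le k. \]
A monotone map $\theta:\{0,\dots,m'\}\to\{0,\dots,m\}$ gives a map $\theta_*:X_{m'}\to X_m$ by summation over the fibres. Pullback along these maps makes $\cA$ a simplicial ring, filtered by the simplicial subgroups $\cA^k$.

The rational affine functions on $X_m$ modulo constants form $\Q\otimes K_m$, with $x_i$ corresponding to $u_i$. This is compatible with simplicial operators. Taking leading terms therefore gives a simplicial isomorphism
\begin{equation}\label{gr}
\cA^j/\cA^{j-1}\simeq D_j(K),\qquad \tbinom xJ\mapsto u^{(J)}=u_1^{(j_1)}\cdots u_m^{(j_m)}\quad(|J|=j).
\end{equation}
We have $\cA_0=\Z$, and the two faces on $\cA_1$ are the evaluations at $x_1=r$ and $x_1=0$. Hence
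\begin{equation}\label{pi0}
\pi_0\cA^k=\Z_{g(r,k)}.
\end{equation}

Let $M$ be as in 2.3. We let $f\in\cA_m$ act on $M(U_m)$ by the scalar $f(\alpha)$ on the $\alpha$ weight space \emph{for the basis $u_0,\dots,u_m$}.

\begin{lm}\label{act}
This makes $M(U)$ a simplicial $\cA$-module, and $\cA^k\cdot M(U)^{c+k}\subseteq M(U)^c$.
\end{lm}
\begin{proof}
The operator $\theta^*$ sends $u_i$ to $\sum_{\theta(j)=i}u_j$. So it maps the $\alpha$ weight space into the sum of the $\alpha'$ weight spaces with $\theta_*\alpha'=\alpha$. This gives $\theta^*(fy)=\theta^*(f)\theta^*(y)$.

The element $\binom xJ$ acts as the coefficient of $s_1^{j_1}\cdots s_m^{j_m}$ in the substitution $u_0\mapsto u_0$, $u_i\mapsto(1+s_i)u_i$. In the basis $v_0,u_1,\dots,u_m$ this substitution is
\begin{equation}\label{subs}
v_0\mapsto v_0+s_1u_1+\dots+s_mu_m,\qquad u_i\mapsto(1+s_i)u_i.
\end{equation}
Hence $\binom xJ$ lowers the weight in $v_0$ by at most $|J|$.
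\end{proof}

By \eqref{high} and Lemma \ref{act}, multiplication is a simplicial map
\[ \rho:\cA^k\otimes\Delta(\bar\mu)(K)\to Z^a. \]

\begin{lm}\label{key}
The map $\rho$ is surjective, and it is an isomorphism if $\mu_2\le a$. In general its kernel has a finite filtration with factors $\Delta(\nu)(K)$, where $\nu\supseteq\bar\mu$, $\nu_1>\mu_1$ and $|\nu|=r-c$ for some $c$ with $a\le c<\mu_2$.
\end{lm}
\begin{proof}
Filter the source by the $\cA^j\otimes\Delta(\bar\mu)(K)$ and the target by the $Z^{\mu_1-j}$, $0\le j\le k$. Let $T$ be a tableau of shape $\bar\mu$ in $u_1,\dots,u_m$, and let $|J|=j$. By \eqref{subs},
\[ \tbinom xJ\cdot\big(v_0^{(\mu_1)}\,|\,T\big)\equiv v_0^{(\mu_1-j)}u^{(J)}\,|\,T\pmod{Z^{\mu_1-j+1}}. \]
So under \eqref{gr} the map induced by $\rho$ on the $j$-th factors is $\kappa_j$. Now apply Lemma \ref{pieri} and the snake lemma, with $c=\mu_1-j$.
\end{proof}

\subsection{A K\"unneth formula}
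Put $A_k=N\cA^k$, a complex of free abelian groups.

\begin{theo}\label{kun}
Let $E^s=\Ext^s(\Delta(\h),\Delta(\h(k)))$ and $\bar E^t=\Ext^t(\wedge^{b-k},\Delta(\bar\mu))$. Then $E^s\simeq H_{k-s}(A_k)$. If $\mu_2\le a$, then for all $i$
\[ \Ext^i(\Delta(\h),\Delta(\mu))\simeq\bigoplus_{s+t=i}E^s\otimes\bar E^t\ \oplus\bigoplus_{s+t=i+1}\Tor_1^{\Z}(E^s,\bar E^t). \]
\end{theo}
\begin{proof}
If $\mu_2\le a$, Lemma \ref{key} and the Eilenberg--Zilber theorem give a homotopy equivalence
\begin{equation}\label{ez}
A_k\otimes N\Delta(\bar\mu)(K)\to NZ^a.
\end{equation}
This applies to $\mu=\h(k)$. In that case the second factor is $N(\wedge^{b-k}K)$, which is $\Z$ in degree $b-k$ and zero elsewhere. So the first statement follows from Lemma \ref{simp}. The second follows from \eqref{ez}, Lemma \ref{simp} and the K\"unneth theorem.
\end{proof}

\begin{remark}
The formula can fail for $\mu_2=a+1$. For $\h=(1^4)$ and $\mu=(2,2)$ it would give $\Ext^1=\Z_2$, while Theorem \ref{one} gives $\Z_3$.
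\end{remark}

\section{$\Ext^i(\Delta(\h),\Delta(\h(k)))$ and Yoneda products}
Fix a prime $p$ and let $p^e$ be the largest power of $p$ dividing $r$. Let $k_0,k_1,\dots$ be the digits of $k$ in base $p$, and put $m_j=\lfloor k/p^{j+1}\rfloor$. Define polynomials $\beta_m(t)$ and $Q(t)$ by
\[ \sum_{m\ge0}\beta_m(t)u^m=\prod_{i\ge0}\frac{1+tu^{p^i}}{1-t^2u^{p^i}},\qquad
Q(t)=\delta_{k_e,0}\,\beta_{m_e}(t)+t\sum_{\substack{0\le j<e\\ k_j\ne0}}\beta_{m_j}(t), \]
where $\delta$ is the Kronecker symbol.

\begin{theo}\label{groups}
Let $1\le k\le b$. For $i<k$, the $p$-primary part of the group $\Ext^i(\Delta(\h),\Delta(\h(k)))$ is elementary abelian, and its rank is the coefficient of $t^{k-i}$ in $Q(t)/(1+t)$. The group is $\Z_{g(r,k)}$ for $i=k$ and zero for $i>k$.
\end{theo}

The last sentence is due to \cite{MS1}. It also follows from Theorem \ref{kun} and \eqref{pi0}. The polynomial $Q(t)$ records the dimensions in characteristic $p$, which were found in another form in \cite{RV2}.

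The shuffle product makes $A=\bigoplus_{k\ge0}A_k$ a graded commutative differential graded (dg) algebra. We call $k$ the weight. Put $f_i=(p-1)p^i$, and define a second dg algebra
\[ B=\Z_{(p)}[\xi]/(\xi^{p^e})\otimes\wedge(y_i:i\ge0,\ i\ne e)\otimes D(z_i:i\ge1), \]
where the last factor is a divided power algebra. The generators $\xi,y_i,z_i$ have homological degrees $0,1,2$ and weights $1,p^i,p^i$. With the convention $y_e=0$, the differential is
\[ dy_i=\begin{cases}p^{e-i}\xi^{p^i},&i<e\\0,&i>e,\end{cases}\qquad dz_{i+1}^{(m)}=(py_{i+1}-\xi^{f_i}y_i)\,z_{i+1}^{(m-1)}. \]

For a commutative ring $R$ put $S_R=R\otimes S(n,r)$ and $\Delta_R(\lambda)=R\otimes\Delta(\lambda)$. To fix signs in Yoneda products, we regard extensions as graded morphisms between the objects $\Delta_R(a,1^b)[-b]$ of the derived category.

\begin{theo}\label{products}
Let $R$ be a commutative ring.
\begin{enumerate}
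\item For all hooks $\h=(a,1^b)$ of size $r$ and all $0\le k\le b$ there are isomorphisms
\[ \Ext^i_{S_R}(\Delta_R(\h),\Delta_R(\h(k)))\simeq H_{k-i}(R\otimes A_k) \]
that carry Yoneda products to products in $H_*(R\otimes A)$.
\item If $R$ is a $\Z_{(p)}$-algebra, then $R\otimes A$ and $R\otimes B$ are quasi-isomorphic as dg algebras with weights. So $A$ may be replaced by $B$ in (1).
\end{enumerate}
\end{theo}

\subsection{Proof of Theorem \ref{products}}
(1) Let $C^a=N(S^r(F\otimes U)^a)$. The computation in Lemma \ref{simp} shows that $C^a$ is the contravariant dual of $P_*(a,b)$, with the dual of $P_i(a,b)$ in degree $b-i$. Thus $H_{k-i}\Hom(C^{a+k},C^a)=\Ext^i(\Delta(\h),\Delta(\h(k)))$, and composition gives the opposite of the Yoneda product. Passing to the opposite is harmless, as $A$ is graded commutative.

The action of $\cA$ on $S^r(F\otimes U)$ commutes with $S(n,r)$. So Lemma \ref{act} and the shuffle map give chain maps
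\[ \Phi:A_k\to\Hom(C^{a+k},C^a). \]
They take products to compositions, by associativity of the shuffle map. We show that they are quasi-isomorphisms.

Let $\mu=\h(k)$, let $\nabla$ be the contravariant dual of $\Delta(\mu)$, and let $\iota:\nabla\to C^{a+k}_{b-k}$ be the dual of the augmentation. Restriction along $\iota$ is a quasi-isomorphism from $\Hom(C^{a+k},C^a)$ to a shift of $\Hom(\nabla,C^a)$, because $P_*(a,b)$ is a bounded complex of projectives. Naturally in a free abelian group $V$ of finite rank, and compatibly with weights, we have
\[ \Hom(\nabla,S^r(F\otimes V))=\Hom(D_r(F\otimes V^*),\Delta(\mu))=\Delta(\mu)(V). \]
Hence $\Hom(\nabla,C^c)=NZ^c$ for all $c$, compatibly with the action of $A$. Under this identification $\iota$ is the generator of $NZ^{a+k}=N(\wedge^{b-k}K)\simeq\Z$. So $\Phi$ followed by restriction is the map $f\mapsto f\cdot\iota$, which is the equivalence \eqref{ez}. Therefore $\Phi$ is a quasi-isomorphism.

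The source and target of $\Phi$ are bounded below complexes of free abelian groups, so $R\otimes\Phi$ is a quasi-isomorphism. The complexes $R\otimes P_*(a,b)$ are projective resolutions over $S_R$, and $\Hom(D(\alpha),D(\alpha'))$ commutes with base change. This proves (1).

(2) Let $O=\Z_{(p)}[\xi]$ and let $\cR$ be the $O$-algebra with basis $\binom xj\xi^j$, $j\ge0$. This is the Rees algebra of the integer-valued polynomials, familiar from the filtered circle of \cite{MRT}. Write $O_r$ and $O_0$ for $O$ regarded as an $\cR$-algebra by evaluation at $x=r$ and $x=0$.

Use the coordinates $w_i=x_i+\dots+x_m$, $1\le i\le m$, on $X_m$, and put $w_0=r$, $w_{m+1}=0$. Then $\bigoplus_k\Z_{(p)}\otimes\cA^k_m\,\xi^k$ is the $m$-th tensor power of $\cR$ over $O$, and the face $d_j$ is restriction to $w_j=w_{j+1}$. Hence
\[ \Z_{(p)}\otimes A=\mathrm{Bar}\otimes_{\cR}O_0, \]
where $\mathrm{Bar}$ is the normalized bar resolution of $O_r$ by free $\cR$-modules, with its shuffle product.

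We now resolve $O_0$ instead. Define the Fermat polynomials (see \cite{CC}) by $\varphi_0=x$ and $\varphi_{i+1}=(\varphi_i-\varphi_i^p)/p$. They are integer-valued. If $j$ has digits $j_i$, then $\prod\varphi_i^{j_i}$ has degree $j$, and its leading coefficient has $p$-adic valuation $-\sum j_i(p^i-1)/(p-1)$, the same as $1/j!$. So the monomials in the $Y_i=\varphi_i\xi^{p^i}$ with all exponents less than $p$ form an $O$-basis of $\cR$. It follows that
\[ \cR=O[Y_0,Y_1,\dots]\big/\big(pY_{i+1}-(\xi^{f_i}-Y_i^{p-1})Y_i:\ i\ge0\big), \]
since these relations hold and reduce every monomial to a combination of basis elements.

The first $m$ relations form a regular sequence in $O[Y_0,\dots,Y_m]$: taken in reverse order, each is monic in a new variable. We apply Tate's theorem (\cite{Ta}, Theorem 4). It states that if $(Y_i)$ and $(\sum_ic_{ji}Y_i)_j$ are regular sequences in a noetherian ring, then the quotient by the first is resolved over the quotient by the second by adjoining exterior variables $y_i$ and divided power variables $z_j$ with $dy_i=Y_i$ and $dz_j=\sum_ic_{ji}y_i$. Passing to the limit over $m$, we obtain a dg algebra $\mathrm{Tate}$ that is a free resolution of $O_0$ over $\cR$. There are quasi-isomorphisms of dg algebras
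\[ \Z_{(p)}\otimes A\longleftarrow\mathrm{Bar}\otimes_{\cR}\mathrm{Tate}\longrightarrow L:=O_r\otimes_{\cR}\mathrm{Tate}. \]
With $c_i=\varphi_i(r)$, we have $L=O\otimes\wedge(y_0,y_1,\dots)\otimes D(z_1,z_2,\dots)$ and
\begin{equation}\label{dL}
dy_i=c_i\xi^{p^i},\qquad dz_{i+1}=py_{i+1}-(1-c_i^{p-1})\xi^{f_i}y_i.
\end{equation}

From $pc_{i+1}=(1-c_i^{p-1})c_i$ we get $c_i=p^{e-i}\gamma_i$ for $i\le e$. Here the $\gamma_i$ are units, and $\gamma_{i+1}=(1-c_i^{p-1})\gamma_i$ for $i<e$. In particular $c_e$ is a unit. Hence the ideal $(y_e,\xi^{p^e})$ equals $y_eL\oplus d(y_eL)$, with $d$ injective on $y_eL$, and so it is acyclic.

In $L/(y_e,\xi^{p^e})$, replace $y_i$ by $y_i/\gamma_i$ and $z_i$ by $z_i/\gamma_i$ for $i\le e$. Since $\xi^{p^i}=\xi^{f_i}=0$ for $i\ge e$, this identifies the quotient with $B$. All the algebras used are bounded below complexes of free $\Z_{(p)}$-modules, so the quasi-isomorphisms survive base change to $R$. \qed

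\subsection{Proof of Theorem \ref{groups}}
We must compute the homology of the part $L_k$ of $L$ of weight $k$. For $0\le j\le e$, let
\[ L^j=O\otimes\wedge(y_i:i\ge j)\otimes D(z_i:i>j),\qquad T^j=\Z_{(p)}\otimes\wedge(y_i:i>j)\otimes D(z_i:i>j). \]
The $L^j$ are dg subalgebras of $L=L^0$. We give $T^j$ the differential $dy_i=0$, $dz_i=py_i$. Such algebras go back to Cartan's computation of the homology of Eilenberg--Mac Lane spaces; compare \cite{To}.

\textit{Step 1: the factors of the filtration.} As above, division by $(y_e,\xi^{p^e})$ is a quasi-isomorphism $L^e\to O/(\xi^{p^e})\otimes T^e$. For $j<e$, write elements of $L^j$ as $w+y_jw'$ with $w,w'$ free of $y_j$, and define
\[ \psi:L^j/L^{j+1}\to y_j\cdot\big(O/(\xi^{f_j})\otimes T^j\big),\qquad w+y_jw'\mapsto y_jw'. \]
On the right $y_j$ is a cycle that shifts degree and weight. This is a chain map by \eqref{dL}, because $p^i>f_j$ and $f_i>f_j$ for $i>j$.

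Filter both sides by the sum of the exponents of $y_j$ and $z_{j+1}$. For $m\ge1$ the $m$-th factor on the left is $z_{j+1}^{(m)}L^{j+1}\oplus y_jz_{j+1}^{(m-1)}L^{j+1}$. As $1-c_j^{p-1}$ is a unit, this is the cone of the injective map $\xi^{f_j}$ on $L^{j+1}$. On it, $\psi$ is the projection to the cokernel. Hence $\psi$ is a quasi-isomorphism.

The weights of $T^j$ are multiples of $p^{j+1}$. Write $T^j(m)$ for its part of weight $p^{j+1}m$. The weights of $y_j\cdot O/(\xi^{f_j})$ are $p^j,\dots,p^{j+1}-1$, and those of $O/(\xi^{p^e})$ are $0,\dots,p^e-1$. So the only factors of the filtration of $L_k$ that can have homology are, up to quasi-isomorphism,
\begin{equation}\label{fac}
T^j(m_j)[1]\quad(j<e,\ k_j\ne0),\qquad T^e(m_e)\quad(\text{if }k_e=0).
\end{equation}

\textit{Step 2: reduction modulo $p$.} For $j<e$ we have $dy_j\equiv0$ and $dz_{j+1}\equiv-\xi^{f_j}y_j$ modulo $p$. So killing $y_j$ and all $z_{j+1}^{(m)}$, $m\ge1$, is a retraction of complexes $L^j/p\to L^{j+1}/p$. Therefore the connecting maps vanish modulo $p$. It follows that $H_*(L_k/p)$ has a filtration, compatible with the Bockstein operator, whose factors are the mod $p$ homology groups of the complexes \eqref{fac}. The complex $T^j(m)/p$ has zero differential and Poincar\'e polynomial $\beta_m(t)$. So $H_*(L_k/p)$ has Poincar\'e polynomial $Q(t)$.

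\textit{Step 3: the exponent.} The Bockstein operator on $T^j/p$ is the derivation $z_i^{(m)}\mapsto y_iz_i^{(m-1)}$. By the K\"unneth theorem it is exact in positive weights. Hence the Bockstein homology of each factor \eqref{fac}, and so of $H_*(L_k/p)$, vanishes in degrees at least $2$.

The group $H_m(L_k)$ is the $p$-primary part of $\Ext^{k-m}(\Delta(\h),\Delta(\h(k)))$, so it is finite. A cyclic summand of order at least $p^2$ would contribute to the Bockstein homology in degree $m+1$. So $H_m(L_k)$ is elementary abelian for $m\ge1$. Each cyclic summand of $H_m(L_k)$ contributes $t^m(1+t)$ to $Q(t)$, and the theorem follows. \qed

\medskip
If $\bar\mu$ is a hook, Theorem \ref{groups} applies to both factors in Theorem \ref{kun}. Thus all the groups $\Ext^i(\Delta(\h),\Delta(c,d,1^m))$ with $d\le a$ are determined. For example, for $\h=(5,1^7)$ we find the following groups.
\[
\begin{array}{c|ccccccc}
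i&1&2&3&4&5&6&7\\ \hline
\mu=(12)&\Z_2&0&\Z_6&\Z_2&\Z_2&\Z_7&0\\
\mu=(8,4)&\Z_2&\Z_2&\Z_2^2&\Z_2^2&\Z_2&\Z_2&0
\end{array}
\]

\section{$\Ext^1(\Delta(\h),\Delta(\mu))$}
For a finite sequence $\nu$ of nonnegative integers put $G(\nu)=\gcd_i\,g(\nu_i+1,\nu_{i+1})$, the empty gcd being $0$. Let $o_0=0$, $o_1=r$, and $o_k=\gcd(2,r+k+1)$ for $k\ge2$. By \cite{Ma}, Theorem 6, and \cite{MS1}, Theorem 3.5, we have $\Ext^1(\Delta(\h),\Delta(\h(k)))=\Z_{o_k}$ for $k\ge1$.

\begin{theo}\label{one}
Let $\mu\ne\h$ and $\lambda=\mu'$. Then $\Ext^1(\Delta(\h),\Delta(\mu))$ is cyclic of order
\[ \begin{cases}\gcd(o_k,G(\bar\mu')),&\text{if }\mu_2\le a\\
G(\lambda_1-1,\dots,\lambda_{a-1}-1,\lambda_a,\lambda_{a+1},\dots),&\text{if }\mu_2>a.\end{cases} \]
\end{theo}

Cyclicity and the prime divisors of the order follow from \cite{MS2}, Theorem 3.1, so the point here is the exact order. The relations \eqref{rel} below are an integral form of those in Section 4 of that paper.

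\begin{proof}
By \eqref{conj}, the group is $\Hom(\Delta(\lambda),\Delta(\h')\otimes\Q/\Z)$. The module $\Delta(\h')\otimes\Q/\Z$ is the kernel of the Koszul differential on $D_b\otimes\wedge^a\otimes\Q/\Z$. Let $\ep_1,\dots,\ep_n$ be the basis of $F$ and let $m=\mu_1$ be the number of parts of $\lambda$. A monomial of weight $\lambda$ in $DF\otimes\wedge F$ is determined by its exterior factor. So we identify the vectors of weight $\lambda$ with exterior forms $\omega$ in $\ep_1,\dots,\ep_m$ with coefficients in $\Q/\Z$. The Koszul differential becomes multiplication by $\sigma=\ep_1+\dots+\ep_m$.

By the presentation of $\Delta(\lambda)$, a form $\omega$ defines a homomorphism if and only if it is killed by the divided powers of the operators $\ep_{i+1}\mapsto\ep_i$. For $i<m$ put $x=\lambda_i$ and $y=\lambda_{i+1}$, and write
\[ \omega=\omega_0+\ep_i\omega_1+\ep_{i+1}\omega_2+\ep_i\ep_{i+1}\omega_3 \]
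with the $\omega_j$ free of $\ep_i,\ep_{i+1}$. Then the condition at $i$ reads
\begin{equation}\label{rel}
\begin{gathered}
g(x+1,y)\omega_0=g(x+1,y-1)\omega_2=g(x,y-1)\omega_3=0,\\
\tbinom{x+t-1}{t}\omega_1+\tbinom{x+t-1}{t-1}\omega_2=0\qquad(1\le t\le y).
\end{gathered}
\end{equation}
Our group consists of the forms of degree $a$ that satisfy $\sigma\omega=0$ and \eqref{rel} for all $i$.

\textit{Case 1.} Let $\mu_2\le a$. For a partition $\nu$ that is not a column, \eqref{rel} applied to scalars gives
\[ \Ext^1(\wedge^{|\nu|},\Delta(\nu))=\Hom(\Delta(\nu'),D_{|\nu|}\otimes\Q/\Z)=\Z_{G(\nu')}, \]
as in \cite{Ku}, Theorem 2.2. Now use Theorem \ref{kun}. If $k=0$ we obtain $\bar E^1$, and if $\mu$ is a hook we obtain $E^1$. Otherwise $E^0=\bar E^0=0$ and we obtain $\Tor_1^\Z(E^1,\bar E^1)$. Each of these is cyclic of order $\gcd(o_k,G(\bar\mu'))$.

\textit{Case 2.} Let $q=\mu_2>a$. We claim that every solution is a scalar multiple of $\ep_1\cdots\ep_{a-1}\sigma$. It suffices to treat a nonzero solution $\omega$ whose order is a power of a prime $p$.

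For $i<q$ we have $y\ge2$, so $(x+1)\omega_0=(x+1)\omega_2=x\omega_3=x\omega_1+\omega_2=0$. There are two possibilities.
\begin{enumerate}
\item[(a)] If $p\mid\lambda_i$, then $\omega_0=\omega_2=0$, so $\ep_i$ divides $\omega$.
\item[(b)] If $p\nmid\lambda_i$, then $\omega_3=0$ and $\omega_1=\omega_2$, so $\omega=\omega_0+(\ep_i+\ep_{i+1})\omega_1$.
\end{enumerate}
Since $\omega\ne0$, we cannot have (b) at $i$ and (a) at $i+1$. So for some $0\le j<q$ we have (a) for $i\le j$ and (b) for $j<i<q$. Thus
\[ \omega=\ep_1\cdots\ep_j\big(\zeta+(\ep_{j+1}+\dots+\ep_q)\eta\big), \]
where $\zeta,\eta$ are forms in $\ep_{q+1},\dots,\ep_m$. The coefficient of $\ep_q$ in $\sigma\omega=0$ gives $\zeta=(\ep_{q+1}+\dots+\ep_m)\eta$. Hence $\omega=\ep_1\cdots\ep_j\sigma\eta$, and $j\le a-1\le q-2$.

Suppose $m>q$. Write $\eta=\eta'+\ep_{q+1}\eta''$ with $\eta',\eta''$ free of $\ep_{q+1}$, and let $\tau=\sigma-\ep_q-\ep_{q+1}$. At $i=q$ the relation $x\omega_1+\omega_2=0$ becomes
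\[ \ep_1\cdots\ep_j\big((\lambda_q+1)\eta'-\tau\eta''\big)=0. \]
The coefficient of $\ep_{q-1}$ gives $\eta''=0$, so $\eta$ is free of $\ep_{q+1}$. At $i>q$ we have $\omega_1+\omega_2=0$. The coefficient of $\ep_q$ in this relation shows that if $\eta$ is free of $\ep_i$, then it is free of $\ep_{i+1}$. So $\eta$ is a scalar, as it also is when $m=q$. Then $j=a-1$, which proves the claim.

For $\omega=\eta\,\ep_1\cdots\ep_{a-1}\sigma$ with $\eta\in\Q/\Z$, we have $\sigma\omega=0$. Since $m>a$, the relations \eqref{rel} say precisely that $\eta$ is killed by $g(\lambda_i,\lambda_{i+1}-1)$ for $i<a-1$, by $g(\lambda_i,\lambda_{i+1})$ for $i=a-1$, and by $g(\lambda_i+1,\lambda_{i+1})$ for $i\ge a$. This gives the stated order.
\end{proof}

\section{$\Ext^{b+1-\ell}(\Delta(\h),\Delta(\mu))$}
Put $r_i=\mu_i+\dots+\mu_\ell$ and
\[ d(a,\mu)=\gcd\big(g(r,\mu_1-a),\ g(r_2,\mu_2-1),\ \dots,\ g(r_\ell,\mu_\ell-1)\big). \]

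\begin{theo}\label{top}
For every partition $\mu$ of $r$ with $\ell$ parts and $\mu_1\ge a$, we have $\Ext^i(\Delta(\h),\Delta(\mu))=0$ for $i>b+1-\ell$, and
\[ \Ext^{b+1-\ell}(\Delta(\h),\Delta(\mu))=\Z_{d(a,\mu)}. \]
\end{theo}

For $\mu=\h(k)$ this is Theorem 4.1 of \cite{MS1}. For $a=1$ the vanishing statement appears in \cite{RV2}.

\begin{proof}
The functor $\Delta(\mu)$ vanishes on groups of rank less than $\ell$, so $Z^a_m=0$ for $m<\ell-1$. By Lemma \ref{simp} this gives the vanishing statement. It remains to prove $\pi_{\ell-1}Z^a=\Z_{d(a,\mu)}$. We use induction on $\ell$, for all $a$ and $r$. The case $\ell=1$ follows from Lemma \ref{key} and \eqref{pi0}.

Let $\ell\ge2$. If $\nu$ has $\ell-1$ parts, then $\Delta(\nu)(K)$ vanishes in degrees less than $\ell-1$, and by induction and Lemma \ref{simp},
\begin{equation}\label{ind}
\pi_{\ell-1}\Delta(\nu)(K)=\Z_{d(1,\nu)}.
\end{equation}
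Together with \eqref{pi0} and the Eilenberg--Zilber theorem, this gives
\[ \pi_{\ell-1}\big(\cA^k\otimes\Delta(\bar\mu)(K)\big)=\Z_{g(r,k)}\otimes\Z_{d(1,\bar\mu)}=\Z_{d(a,\mu)}. \]
Let $I=\ker\rho$. As $I_{\ell-2}=0$, Lemma \ref{key} yields an exact sequence
\[ \pi_{\ell-1}I\to\Z_{d(a,\mu)}\to\pi_{\ell-1}Z^a\to0. \]
It suffices to show that $\Z_{(p)}\otimes\pi_{\ell-1}I=0$ for every prime $p$ dividing $d(a,\mu)$. We check this on each factor $\Delta(\nu)(K)$ of the filtration in Lemma \ref{key}. Recall that $\nu\supseteq\bar\mu$, $\nu_1>\mu_1$ and $|\nu|=r-c$, where $a\le c<\mu_2$.

If $\nu$ has more than $\ell-1$ parts, then $\Delta(\nu)(K_{\ell-1})=0$. Otherwise \eqref{ind} shows that $\pi_{\ell-1}\Delta(\nu)(K)$ is killed by $g(r-c,\nu_1-1)$, which divides $g(r-c,\mu_1)$. Suppose that $p$ divides the latter number. Since $p$ also divides $g(r,k)$ and $g(r_2,\mu_2-1)$, we have in $\mathbb{F}_p[s]$
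\begin{align*}
(1+s)^{r-c}&\equiv1\pmod{s^{\mu_1+1}},\\
(1+s)^{r}&\equiv1\pmod{s^{k+1}},\\
(1+s)^{r-\mu_1}&\equiv1\pmod{s^{\mu_2}}.
\end{align*}
The first two congruences give $(1+s)^c\equiv1\pmod{s^{k+1}}$. As $c\ge1$, this forces $c>k$. The first and third give $(1+s)^{\mu_1-c}\equiv1\pmod{s^{\mu_2}}$. As $\mu_1-c\ge1$, this forces $\mu_1-c\ge\mu_2$. Hence
\[ c>k=\mu_1-a\ge\mu_1-c\ge\mu_2>c, \]
a contradiction. So $\pi_{\ell-1}\Delta(\nu)(K)$ is killed by an integer prime to $p$, as required.
\end{proof}

We close with consequences over a field $\K$ of characteristic $p>0$. Let $H^j_{st}(\mu)$ denote $H^j(\mathbb{P}^N_\K,\mathbb{S}_\mu\Omega)$ for $N\ge r$, where $\mathbb{S}_\mu$ is the Schur functor and $\Omega$ is the cotangent bundle. By \cite{RV2}, Theorem 1.1, this space is dual to $\Ext^{r-j}_{S_\K}(\Delta_\K(1^r),\Delta_\K(\mu))$. In particular it vanishes for $j<\ell$.

\begin{cor}\label{mod}
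\begin{enumerate}
\item The space $\Ext^{b+1-\ell}_{S_\K}(\Delta_\K(\h),\Delta_\K(\mu))$ is $\K$ if $p\mid d(a,\mu)$, and zero otherwise.
\item The space $H^\ell_{st}(\mu)$ is $\K$ if, for every $i$, the sum $\mu_i+\dots+\mu_\ell$ is divisible by the least power $p^m$, $m\ge0$, with $p^m\ge\mu_i$. Otherwise it is zero.
\item If $p\nmid r$, the extensions between hook Weyl modules of size $r$ over $\K$, with their Yoneda products, are given by the algebra $\wedge(y_1,y_2,\dots)\otimes D(z_1,z_2,\dots)$ over $\K$. Here $y_i$ and $z_i$ are extensions of $\Delta_\K(\h)$ by $\Delta_\K(\h(p^i))$ of degrees $p^i-1$ and $p^i-2$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Theorem \ref{top} by universal coefficients (\cite{AB}, Theorem 5.3). Part (2) is the case $a=1$, since $p\mid g(x,y)$ if and only if $x$ is divisible by the least power of $p$ greater than $y$. Part (3) is Theorem \ref{products} with $e=0$, where $\K\otimes B$ has zero differential.
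\end{proof}

\begin{thebibliography}{99}
\bibitem{Ak} K. Akin, Extensions of symmetric tensors by alternating tensors, J. Algebra 121 (1989).
\bibitem{AB} K. Akin, D. Buchsbaum, Characteristic-free representation theory of the general linear group II, Adv. Math. 72 (1988).
\bibitem{ABW} K. Akin, D. Buchsbaum, J. Weyman, Schur functors and Schur complexes, Adv. Math. 44 (1982).
\bibitem{Bo} G. Boffi, The universal form of the Littlewood--Richardson rule, Adv. Math. 68 (1988).
\bibitem{CC} P.-J. Cahen, J.-L. Chabert, Integer-Valued Polynomials, Amer. Math. Soc., 1997.
\bibitem{FRRY} L. Fiorindo, E. Reed, S. Roshan Zamir, H. Yu, A uniform identification of stable sheaf cohomology, arXiv:2309.17416.
\bibitem{Ku} U. Kulkarni, On the Ext groups between Weyl modules for $GL_n$, J. Algebra 304 (2006); arXiv:math/0505370.
\bibitem{Lo} J. Loubert, Homomorphisms from an arbitrary Specht module to one corresponding to a hook, J. Algebra 485 (2017).
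\bibitem{ML} S. Mac Lane, Homology, Springer, 1963.
\bibitem{Ma} M. Maliakas, Resolutions, homological dimensions, and extensions of hook representations, Comm. Algebra 19 (1991).
\bibitem{MS1} M. Maliakas, D.-D. Stergiopoulou, On extensions of hook Weyl modules, arXiv:2005.00578.
\bibitem{MS2} M. Maliakas, D.-D. Stergiopoulou, On homomorphisms involving a hook Weyl module, arXiv:2006.15063.
\bibitem{MRT} T. Moulinos, M. Robalo, B. To\"en, A universal Hochschild--Kostant--Rosenberg theorem, Geom. Topol. 26 (2022).
\bibitem{Pa} A. Parker, Higher extensions between modules for $SL_2$, Adv. Math. 209 (2007).
\bibitem{RV1} C. Raicu, K. VandeBogert, Stable sheaf cohomology on flag varieties, arXiv:2306.14282.
\bibitem{RV2} C. Raicu, K. VandeBogert, Stable sheaf cohomology and Koszul--Ringel duality, arXiv:2509.08923.
\bibitem{St} D.-D. Stergiopoulou, Integral $\Ext^2$ between hook Weyl modules, arXiv:2006.03640.
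\bibitem{Ta} J. Tate, Homology of Noetherian rings and local rings, Illinois J. Math. 1 (1957).
\bibitem{To} A. Touz\'e, Bar complexes and extensions of classical exponential functors, Ann. Inst. Fourier 64 (2014).
\end{thebibliography}
\end{document}
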